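\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\Box$\medskip}
\def\a{{\mathfrak a}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\X{{\mathfrak X}}
\def\wt{{\rm wt}}
\def\gr{{\rm gr}}
\def\ass{{\rm Ass}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{{\Huge\bf Links of Powers of Ideals}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $J$ be generated by a regular sequence lying in prescribed powers of an ideal $\a$. We find the exact range of exponents $q$ in which the link $J\colon\a^q$ must be integral over $J$, and the exact range in which it must have reduction number one. The second range supplies many new Cohen--Macaulay Rees algebras. Between the two, the reduction number can be arbitrarily large.
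\end{abstract}

\section{Introduction}

One of the simplest ways to enlarge an ideal $J$ generated by a regular sequence $z_1,\ldots,z_g$ is to divide it by another ideal ${\mathfrak b}$. We call $I=J\colon{\mathfrak b}$ a {\em link} of ${\mathfrak b}$, without asking that ${\mathfrak b}$ contain $J$. When ${\mathfrak b}$ runs through the powers of a fixed ideal, the first few links remain close to $J$. Our aim is to say exactly how many.

Closeness is measured by reductions. The ideal $J$ is a {\em reduction} of $I$ if $I^{r+1}=JI^r$ for some $r$, that is, if the Rees algebra $R[It]$ is finite over $R[Jt]$. The least such $r$ is the {\em reduction number}. The equality $I^2=JI$ is the most useful case, since it gives control of the depths of $R[It]$ and of the associated graded ring $\gr_I(R)$.

Let $\p$ be a prime of codimension $g$ in a Cohen--Macaulay ring. Corso, Polini and Vasconcelos \cite{CPV} proved that $I=J\colon\p$ satisfies $I^2=JI$ if $R_\p$ is Gorenstein and singular, or if it is regular and two of the $z_i$ lie in $\p^{(2)}$. The Gorenstein hypothesis was removed in \cite{CP1}. Now let $J\subset\p^{(s)}$, with $g,s\geq2$, and let $I=J\colon\p^{(q)}$. Settling conjectures of \cite{CP2} and \cite{PU}, Wang \cite{W} showed that $I^2=JI$ for $q\leq s$ (for $q<s$ if $R_\p$ is regular of dimension two). For $\p$ the maximal ideal of a local ring of positive characteristic, Watanabe and Yoshida \cite{WY} showed that $J$ remains a reduction of $I$ for $q\leq(g-1)(s-1)$, and for one more value of $q$ if the ring is singular. Asgharzadeh \cite{A} recently extended this to all rings containing a field and to some cases in mixed characteristic. When the tangent cone is Gorenstein and the $z_i$ are powers of generators of a minimal reduction of the maximal ideal, a complete description is given in \cite{GKMP}.

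We consider an arbitrary ideal $\a$ of an arbitrary Noetherian ring, with $z_i\in\a^{s_i}$ and $I=J\colon\a^q$. Everything depends on the integers
\[
s=\max_i s_i,\qquad \ell=\gamma+\sum_{i=1}^g(s_i-1)+1-q .
\]
Here $\gamma$ is a contribution of the singularity. It may always be taken to be $0$, and it may be taken to be at least $1$ if $\a$ is the maximal ideal of a singular local ring. There are three cases.
\begin{itemize}
\item If $\ell\geq\max\{s,q\}$, then $I^2=JI$ (Theorem~\ref{main}).
\item If $s\leq\ell<q$, then $J$ is a reduction of $I$ (Theorem~\ref{main}), but for every such triple $(s,\ell,q)$ the reduction number can be arbitrarily large and $\gr_I(R)$ can fail to be Cohen--Macaulay (Theorem~\ref{unbounded}).
\item If $\ell<s$, then $J$ need not be a reduction of $I$ (Remark~\ref{sharp}).
\end{itemize}
The same bounds apply to symbolic powers of primes in Cohen--Macaulay rings. For instance, if $g=10$ and $J\subset\p^{(5)}$, we obtain $I^2=JI$ for $q\leq20$, where \cite{W} gives $q\leq5$. The second case includes the theorem of Watanabe and Yoshida in every characteristic, which answers \cite[Question 8.1]{WY} in full.

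In the last section we allow $J$ to be any ideal of a regular local ring, and we widen the range obtained by Corso, Goto, Huneke, Polini and Ulrich in \cite{CGHPU}. The idea of bounding these links by the orders of the maps in a resolution comes from that paper. It also announces a sequel on integral dependence in singular rings, without reduction number one in general. To our knowledge the sequel has not appeared, and it may overlap with our statements on integral dependence.

\section{Equimultiple Links}

All rings are Noetherian, and $\a^m$ is the unit ideal for $m\leq0$. We first explain the number $\gamma$.

Let $(S,\n)$ be a regular local ring. A finite free $S$--module is {\em weighted} if it has a given basis whose elements $\varepsilon$ carry integers $\wt(\varepsilon)$. Its elements of {\em weight at least $m$} are those of $\bigoplus\n^{m-\wt(\varepsilon)}\varepsilon$. A map {\em raises weights by $r$} if it sends each $\varepsilon$ to an element of weight at least $\wt(\varepsilon)+r$. A {\em weighted resolution} of a cyclic module is a resolution $P$ by weighted free modules, with $P_0=S$ and $\wt(1)=0$, whose differentials raise weights by $0$.

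We say that a local ring $R$ has {\em excess at least} $\gamma$ if, for some presentation $\widehat R=S/{\mathfrak c}$, there is a weighted resolution of $\widehat R$ of length $c={\rm pd}_S\widehat R$ in which the basis elements of the last module have weights $\geq c+\gamma$. There are two convenient sources of weights.
\begin{itemize}
\item[(E1)] Suppose that the $i$th map of the minimal resolution has entries in $\n^{o_i}$, and give the $j$th module the weight $o_1+\cdots+o_j$. Then $R$ has excess at least $\sum(o_i-1)$. Thus every local ring has excess at least $0$. A singular one has excess at least $1$, because we may choose ${\mathfrak c}\subset\n^2$.
\item[(E2)] Let $A$ be a standard graded Cohen--Macaulay algebra over a field, and suppose that its quotient by a linear system of parameters has no socle in degrees $<\gamma$. Then $A$, localized at its irrelevant ideal, has excess at least $\gamma$. Indeed, the shifts in the minimal graded resolution serve as weights, and the last shifts are $c$ plus the socle degrees.
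\end{itemize}

\begin{Theorem}\label{main}
Let $\a$ be an ideal of a ring $R$, and let $z_1,\ldots,z_g$ be a regular sequence with $z_i\in\a^{s_i}$, where $g,s_i\geq1$. For $q\geq1$ set $J=(z_1,\ldots,z_g)$ and $I=J\colon\a^q$. Suppose either that $\gamma=0$, or that $R$ is a local ring of excess at least $\gamma$ with maximal ideal $\a$. Put $s=\max s_i$ and $\ell=\gamma+\sum(s_i-1)+1-q$. Then:
\begin{itemize}
\item[{\rm(a)}] $I\subset J+\a^\ell$;
\item[{\rm(b)}] if $\ell\geq s$, then $\a^qI=\a^qJ$ and $J$ is a reduction of $I$;
\item[{\rm(c)}] if $\ell\geq\max\{s,q\}$, then $I^2=JI$.
\end{itemize}
\end{Theorem}

\begin{Corollary}\label{primes}
Let $R$ be a Cohen--Macaulay ring and $\p$ a prime of codimension $g$ such that $R_\p$ has excess at least $\gamma$. Let $J$ be generated by a regular sequence $z_1,\ldots,z_g$ with $z_i\in\p^{(s_i)}$, let $I=J\colon\p^{(q)}$, and define $s$ and $\ell$ as above. If $\ell\geq s$, then $J$ is a reduction of $I$. If $\ell\geq\max\{s,q\}$, then $I^2=JI$.
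\end{Corollary}

When all the $s_i$ equal $s$, the conditions $\ell\geq s$ and $\ell\geq q$ read
\[
q\leq(g-1)(s-1)+\gamma\qquad\mbox{and}\qquad 2q\leq g(s-1)+\gamma+1 .
\]
The theorem of \cite{CPV} is recovered by taking $q=1$, with $\gamma=1$ and all $s_i=1$ in the singular case, and with $\gamma=0$ and two of the $s_i$ equal to $2$ in the regular case.

The theorem will follow from a single estimate: {\em every $u\in I$ is congruent modulo $J$ to an element $v$ such that}
\begin{equation}\label{key}
v\in\a^\ell\qquad\mbox{and}\qquad \a^qv\subset\sum_{i=1}^g z_i\,\a^{q+\ell-s_i}.
\end{equation}
The two hypotheses on $\gamma$ call for different tools, which we take in turn.

\subsection*{Passage to a polynomial ring}

\begin{Proposition}\label{poly}
The estimate {\rm(\ref{key})} holds when $\gamma=0$.
\end{Proposition}

\demo Let $\a=(x_1,\ldots,x_r)$. Let $T=R[X_1,\ldots,X_r]$ have the standard grading, put $\X=(X_1,\ldots,X_r)$, and make $R$ a $T$--algebra by $X_i\mapsto x_i$. Choose forms $f_i$ of degree $s_i$ that map to $z_i$, and set $M=T/((f_1,\ldots,f_g)+\X^q)$.

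The module $M$ has a graded free resolution $G$ with $G_j$ generated in degrees $\leq q-1+j$. To see this, filter $M$ by degree. The factors are the $R$--modules $M_i$, $0\leq i<q$, placed in degree $i$. An $R$--free resolution of $M_i$, tensored with the Koszul complex of the variables, is a $T$--free resolution of $M_i$ whose $j$th module is generated in degrees $\leq i+j$. The horseshoe lemma then gives $G$.

Write $K(f)$ and $K(z)$ for the Koszul complexes over $T$ and over $R$. Since $G$ and $K(z)$ are acyclic, the maps $T/(f)\to M\to R/J$, given by $1\mapsto1\mapsto u$, lift to $T$--linear maps of complexes
\[
K(f)\stackrel{\psi}{\longrightarrow}G\stackrel{\xi}{\longrightarrow}K(z),
\]
with $\psi$ homogeneous of degree $0$. Identify $K_g(z)$ with $R$. The bound on the generators of $G_g$ shows that
\begin{equation}\label{degree}
\xi_g\mbox{ sends elements of degree $m$ into }\a^{m-(q-1+g)} .
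\end{equation}
Let $\varepsilon$ be the generator of $K_g(f)$. It has degree $\sum s_i=\ell+(q-1+g)$, and $\partial\varepsilon=\sum\pm f_i\varepsilon_i$ with $\deg\varepsilon_i=\deg\varepsilon-s_i$. Put $v=\xi_g\psi_g(\varepsilon)$. Then $v\in\a^\ell$ by (\ref{degree}).

The map $\xi\psi$ is homotopic to $u$ times the natural map $K(f)\to K(z)$. Since $K_{g+1}(z)=0$, evaluating at $\varepsilon$ gives $v-u\in J$.

Finally, let $\mu\in T$ be a monomial of degree $q$. It annihilates $M$, so $\mu\psi=\partial h+h\partial$ for some homotopy $h$ that is homogeneous of degree $q$. As $\xi_g\partial=\partial\xi_{g+1}=0$, we obtain
\[
\mu v=\sum\pm z_i\,\xi_g(h(\varepsilon_i)).
\]
By (\ref{degree}), $\xi_g(h(\varepsilon_i))\in\a^{q+\ell-s_i}$. \QED

\subsection*{Weighted resolutions}

Let $(S,\n,k)$ be a regular local ring of dimension $d\geq1$, with $\n=(x_1,\ldots,x_d)$. We use the Eagon--Northcott resolution of $(X_1,\ldots,X_d)^q$ over ${\mathbb Z}[X_1,\ldots,X_d]$ (see \cite{EN}). It has length $d$, and its $j$th module is generated in degree $q-1+j$ for $1\leq j\leq d$. Both the complex and its dual stay acyclic when the $X_i$ are specialized to a regular sequence. Substituting $x_i$ for $X_i$ and using degrees as weights, we obtain a weighted resolution $F$ of $S/\n^q$.

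\begin{Proposition}\label{lift}
Let $P$ be a weighted resolution of $S/L$ of length $d$, in which the basis elements of $P_d$ have weights $\geq\omega$. Put $\ell=\omega-d+1-q$. For every $u\in L\colon\n^q$ there is a map of complexes $\xi\colon F\to P$ that raises weights by $\ell$ and satisfies $\xi_0(1)\equiv u\pmod L$.
\end{Proposition}

\demo Give dual bases the opposite weights. Then a map raises weights by $r$ if and only if its transpose does.

We claim that a boundary of $F^*$ of weight at least $m$ is the boundary of an element of weight at least $m$. Write it as $\partial^*a$, with $a\in F_j^*$ and $j<d$. If the weight of $a$ is less than $m$, its initial form is a cycle in the associated graded complex. That complex is the dual Eagon--Northcott complex over $k[X_1,\ldots,X_d]$, which is exact at this spot. So we can increase the weight of $a$ by subtracting a boundary. Finitely many such steps prove the claim.

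Let $\eta\colon F\to P$ be any lifting of the map $S/\n^q\to S/L$ given by $u$. The map $\eta_d$ automatically raises weights by $\ell$, because $(q-1+d)+\ell=\omega$. Put $\xi_d^*=\eta_d^*$, and suppose that $\xi_d^*,\ldots,\xi_j^*$ have been defined, commute with the differentials, and raise weights by $\ell$. If $\varepsilon$ is a basis element of $P_{j-1}^*$, then $\xi_j^*\partial^*\varepsilon$ has weight at least $\wt(\varepsilon)+\ell$. It is a boundary: for $j=d$ it equals $\partial^*\eta^*_{d-1}\varepsilon$, and for $j<d$ it is a cycle at a spot where $F^*$ is exact. By the claim, we can define $\xi_{j-1}^*\varepsilon$ to be a preimage of weight at least $\wt(\varepsilon)+\ell$.

The maps $\xi^*$ and $\eta^*$ go from a complex of free modules to the resolution $F^*$ of ${\rm Ext}^d_S(S/\n^q,S)$, and they agree on $P_d^*$. Hence they are homotopic, and so are $\xi$ and $\eta$. In particular $\xi_0(1)\equiv\eta_0(1)\equiv u$ modulo $L$. \QED

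\noindent{\bf Proof of Theorem~\ref{main}.}
If $\gamma=0$, we have (\ref{key}) by Proposition~\ref{poly}. In the local case we may assume that ${\rm depth}\,R=g$, since otherwise $I=J$. By faithful flatness we may also assume that $R=S/{\mathfrak c}$ is complete. Let $Q$ be a weighted resolution of $R$ of length $c$, as in the definition of excess, and lift $z_i$ to $f_i\in\n^{s_i}$. Weight the Koszul complex $K(f)$ by giving its $i$th generator the weight $s_i$ and adding weights in products.

The complex $P=Q\otimes_SK(f)$ is a weighted resolution of $R/J$. Its length is $c+g=\dim S$, by the Auslander--Buchsbaum formula, and the weights in its last module are at least $c+\gamma+\sum s_i$. So Proposition~\ref{lift} applies to a preimage of $u$, with the value of $\ell$ in the theorem. The element $\xi_0(1)$ lies in $\n^\ell$. The elements of $\xi_1(F_1)$ have weight at least $q+\ell$, whence
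\[
\n^q\xi_0(1)=\partial\xi_1(F_1)\subset{\mathfrak c}+\sum f_i\,\n^{q+\ell-s_i}.
\]
Thus the image $v$ of $\xi_0(1)$ in $R$ satisfies (\ref{key}).

Part (a) is now clear. If $\ell\geq s$, then (\ref{key}) gives $\a^qI=\a^qJ$, and therefore $\a^qI^n=\a^qJ^n$ for all $n$. Multiplication by the regular element $z_1^q$ then embeds $R[It]$ in $R[Jt]$, so $R[It]$ is a finite $R[Jt]$--module. This proves (b).

For (c) we finish with a standard argument (compare \cite[Section 3]{W}). By (a), $I^2\subset I(J+\a^q)\subset J$. Write an element of $I^2$ as $\sum a_iz_i$. It is carried into $J^2$ by $\a^q$, since $\a^qI^2=\a^qJ^2$. As $J/J^2$ is free over $R/J$ on the $z_i$, we get $\a^qa_i\subset J$, that is, $a_i\in I$. \QED

\noindent{\bf Proof of Corollary~\ref{primes}.}
We localize as in \cite{CPV}. The module $R/I$ embeds in a direct sum of copies of $R/J$, while $J/JI\simeq(R/I)^g$ and each $J^n/J^{n+1}$ is free over $R/J$. Hence the associated primes of $JI$ and of $J^n$ belong to $\ass(R/J)$, and so they have codimension $g$. At such a prime other than $\p$, the ideals $I$ and $J$ agree. At $\p$ we can apply Theorem~\ref{main}. If $\ell\geq s$, this gives $z_1^qI^n\subset J^n$ for all $n$, so $J$ is a reduction of $I$. If in addition $\ell\geq q$, it gives $I^2\subset JI$. \QED

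\begin{Remark}\label{sharp}{\rm
The three bounds are exact for every choice of $\gamma\geq0$, $s_1,\ldots,s_g$ and $q$. Take
\[
R=k[[x_0,\ldots,x_g]]/(x_0^{\gamma+1}),\qquad z_i=x_i^{s_i},
\]
and let $\a=\m$ be the maximal ideal. This ring has excess at least $\gamma$. The quotient $R/J$ is a graded Gorenstein algebra with socle in degree $\ell+q-1$, so $I=J+\m^\ell$. If $\ell<s_i$, mapping onto $k[[x_i]]$ shows that $J$ is not a reduction of $I$. If $\ell<q$, then $2\ell\leq\ell+q-1$, and $I^2$ is not even contained in $J$. These are special cases of \cite[Theorem 1.2]{GKMP}.
}\end{Remark}

\section{Cohen--Macaulay Rees Algebras}

We now turn to the blowup algebras of these links, first inside the range of Theorem~\ref{main}(c) and then outside it.

\begin{Theorem}\label{CM}
Let $R$ be a Cohen--Macaulay local ring, and let $J\subset I$ be as in Theorem~\ref{main} or Corollary~\ref{primes}, with $\ell\geq\max\{s,q\}$. Then $\gr_I(R)$ is Cohen--Macaulay if and only if $R/I$ is. In that case, if $g\geq2$, the Rees algebra $R[It]$ is Cohen--Macaulay as well.
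\end{Theorem}

\demo From $I^2=JI$ we get $J\cap I^n=JI^{n-1}$ for all $n\geq1$. By the criterion of Valabrega and Valla \cite{VV}, the classes of the $z_i$ in $I/I^2$ form a regular sequence on $G=\gr_I(R)$. The quotient is $R/I\oplus I/J$, a finite $R$--module of dimension $\dim R-g$. The exact sequence
\[
0\to I/J\to R/J\to R/I\to0
\]
shows that this quotient is Cohen--Macaulay exactly when $R/I$ is. Since it lives in degrees $0$ and $1$, we then have $a(G)\leq1-g$. By \cite{TI}, $R[It]$ is Cohen--Macaulay when $G$ is Cohen--Macaulay and $a(G)<0$. \QED

The condition on $R/I$ is automatic if $\dim R\leq g+1$, because $I$ is unmixed. In Corollary~\ref{primes} it also holds if $R$ is Gorenstein and $R/(J+\p^{(q)})$ is Cohen--Macaulay, by \cite{PS}.

In the setting of \cite{GKMP}, the ring $\gr_I(R)$ is Cohen--Macaulay throughout the range $\ell\geq s$, and the reduction number is $\lceil q/\ell\rceil$. One might hope that this persists in general. It fails for every triple $(s,\ell,q)$ that is not covered by Theorem~\ref{main}(c).

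\begin{Theorem}\label{unbounded}
Let $1\leq s\leq\ell<q$ and $n\geq2$ be integers, and put $\gamma=q+\ell-s$. There are a one--dimensional Cohen--Macaulay local ring $(R,\m)$ of excess at least $\gamma$ and a regular element $z\in\m^s$ such that $J=(z)$ and $I=J\colon\m^q$ satisfy $I^n\neq JI^{n-1}$. If $n\geq1+q/\ell$, then $\gr_I(R)$ is not Cohen--Macaulay.
\end{Theorem}

\demo {\em The ring.} Let $k$ be a field, put $e=\ell-s$, and fix $m>\max\{n,\gamma\}$. Start with the graded domain
\[
D=k[x,y,w]/(y^\ell-x^sw)\subset k[x,x^{-1},y],
\]
where $\deg x=\deg y=1$ and $\deg w=e$. Let $\mu_1,\ldots,\mu_p$, with $p=n\ell+\gamma+q$, be a list with repetitions of all the monomials of degree $q$ in $x,y$. For $1\leq i\leq p$ and $0\leq j\leq m$ adjoin variables $t_{ij}$ of degree $1$, so that the full set of relations is
\begin{equation}\label{rules}
y^\ell=x^sw,\qquad t_{i0}^\gamma=w\mu_i,\qquad t_{ij}^{e+1}=w\,t_{i,j-1}\quad(j\geq1).
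\end{equation}
The resulting ring is obtained from $k[x,w]$ by successively adjoining roots of monic polynomials. It therefore has a $k$--basis of {\em normal} monomials, those divisible by none of the left sides in (\ref{rules}). Any monomial is made normal by repeatedly replacing left sides by right sides. The ring is free over $D$, and every variable has a power which is a monomial in $x,y,w$, so all the variables are regular elements. Thus multiplication by a variable is injective on normal monomials, and the colon ideals below are spanned by monomials.

Define the {\em level} of a monomial to be the exponent of $w$ plus the largest $j$ for which some $t_{ij}$ occurs (plus $0$ if none occurs). Neither a replacement nor multiplication by a variable lowers the level. So the normal monomials of level $\geq m$ span an ideal. Let $B$ be the quotient by this ideal, and call the normal monomials of level $<m$ {\em basic}. They form a basis of $B$. The ring $B$ is a finite free $k[x]$--module, and $t_{im}=0$ in $B$.

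Let $A\subset B$ be the algebra generated by $x$, $y$ and the $t_{ij}$, and let $\m$ be its irrelevant ideal. It is a standard graded Cohen--Macaulay ring of dimension one, on which $x$ is regular. By (\ref{rules}), the ideal of $A$ generated by the $t_{ij}$ is stable under $w$, and $w\m^q\subset A$. We need two further facts about a basic monomial $\beta$.
\begin{itemize}
\item[(i)] If $\beta$ involves some $t_{ij}$, then $\beta\in A$. If it involves none and $\beta\in A$, then, as an element of $D$, it lies in $k[x,y]$ or in $w(x,y)^qD$.
\item[(ii)] If $\deg\beta\leq n\ell+\gamma$ and $\beta\m^q\subset x^aB$, then $\beta\in x^aB$.
\end{itemize}
The first half of (i) follows from the stability just noted. For the second half, $\beta$ is the normal form of a monomial in $x,y$ and the $t_{ij}$. If any $t_{ij}$ occurs in that monomial, the last of them can disappear only through a replacement of $t_{i0}^\gamma$ by $w\mu_i$. For (ii), multiply $\beta$ by $q$ distinct variables $t_{i0}$ that do not occur in it. As $\gamma\geq2$, the product is basic, and it has the same exponent of $x$ as $\beta$.

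{\em The excess.} Suppose that a basic monomial $\beta\in A\setminus xA$ of degree $<\gamma$ satisfies $\beta\m\subset xA$. By (ii), $\beta=x\beta'$ with $\beta'$ basic. Here $\beta'\notin A$ and $y\beta'\in A$. By (i), $\beta'$ involves no $t_{ij}$. Since $w(x,y)^qD$ lives in degrees $\geq\gamma$, (i) also gives $\beta\in k[x,y]$, so $\beta=y^b$ with $b<\gamma$. Now $y\beta'=y^{b+1}/x$ has a normal form of level at most $\gamma<m$, which is therefore basic. It has degree $<\gamma$ and does not lie in $k[x,y]$, contradicting (i). Hence $A/xA$ has no socle in degrees $<\gamma$. By (E2), $R=A_\m$ has excess at least $\gamma$.

{\em The link.} Take $z=x^s$. The ideals $J$ and $I$ are homogeneous, so we may work in $A$. We have $y^\ell=x^sw\in I$. Suppose that $y^{n\ell}=x^{ns}w^n$, which is basic, lies in $JI^{n-1}$. Then it equals $x^s\beta_1\cdots\beta_{n-1}$ for basic monomials $\beta_i\in I$. By (ii), $\beta_i=x^s\beta_i'$, and so $w^n=\beta_1'\cdots\beta_{n-1}'$. Every right side in (\ref{rules}) involves a variable other than $w$, so each $\beta_i'$ must be a power of $w$. Consequently $x^sw^b\in A$ for some $b$ with $2\leq b\leq n$.

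This contradicts (i). On the one hand, $x^sw^b=y^{b\ell}/x^{(b-1)s}$ is not in $k[x,y]$. On the other hand, grade $D$ by giving $x,y,w$ the degrees $\ell,s,0$. Then $x^sw^b$ has degree $\ell s$, while $(x,y)^qD$ lives in degrees $\geq qs>\ell s$. Thus $I^n\neq JI^{n-1}$.

Finally, if $(n-1)\ell\geq q$, then Theorem~\ref{main}(a) gives $I^n\subset I(J+\m^q)\subset J$. Since $J$ is a reduction of $I$, a Cohen--Macaulay ring $\gr_I(R)$ would force $I^n=J\cap I^n=JI^{n-1}$, by \cite{VV}. \QED

Examples with any $g\geq1$ are obtained by adjoining $g-1$ power series variables to $R$ and to $J$, with $s_i=1$ for the new generators.

\section{Ideals of Regular Rings}

Proposition~\ref{lift} does not require a complete intersection. Let $(S,\n)$ be a regular local ring of dimension $d\geq2$, and let $J$ be any proper ideal. We assume that ${\rm depth}\,S/J=0$, since otherwise $J\colon\n^q=J$. Let $P$ be the minimal resolution of $S/J$, and let $o_i$ be the largest integer such that the map $P_i\to P_{i-1}$ has entries in $\n^{o_i}$. Set
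\[
\tau_j=\sum_{i=j+1}^d(o_i-1)\qquad(0\leq j\leq d).
\]

\begin{Theorem}\label{regular}
Let $I=J\colon\n^q$, where $1\leq q\leq\tau_1$.
\begin{itemize}
\item[{\rm(a)}] $\n^qI=\n^qJ$, and $J$ is a reduction of $I$.
\item[{\rm(b)}] Let $n\geq2$. Suppose that $\tau_{j_1}+\cdots+\tau_{j_n}\geq nq$ whenever $1\leq j_i\leq d-1$ and $j_1+\cdots+j_n=d+n-1$. Then $I^n=JI^{n-1}$.
\end{itemize}
\end{Theorem}

The equality $I^2=JI$ was proved in \cite{CGHPU} for $q\leq o_d-1$, when $S$ contains a field. This is contained in (b), since $\tau_j\geq o_d-1$ for $j<d$. If all the $o_i$ are at least $s$, then (b) gives $I^n=JI^{n-1}$ as soon as
\[
nq\leq(n-1)(d-1)(s-1).
\]

The proof locates products of elements of $I$ in local cohomology. Put $E=H^d_\n(S)$. The \v Cech complex of $x_1,\ldots,x_d$ has $E$ as its only cohomology. So if $C$ is a bounded complex of finite free modules in nonnegative homological degrees, its local hypercohomology $H^1_\n(C)$ is $H_{d-1}(C\otimes E)$. Since $d\geq2$, an augmentation of $C$ onto an ideal $L$ induces a map
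\[
\rho\colon H_{d-1}(C\otimes E)\longrightarrow H^1_\n(L)\simeq H^0_\n(S/L)\subset S/L .
\]
It is natural: if $\alpha\colon C\to C'$ covers the map $L\to L'$ given by multiplication by $a\in S$, then $\rho\alpha=a\rho$.

Let $\overline F$ and $\overline P$ be the resolutions of $\n^q$ and $J$ obtained by deleting $F_0$ and $P_0$, so that $\overline P_i=P_{i+1}$. Their $n$th tensor powers are augmented, by multiplication, onto $\n^{nq}$ and $J^n$.

\begin{Proposition}\label{cycle}
There is a cycle $\zeta$ of degree $d-1$ in $\overline F^{\otimes n}\otimes E$ such that $\rho(\zeta)=1$ and $\n^{nq}\zeta=0$.
\end{Proposition}

\demo All the data come by base change from the graded ring ${\mathbb Z}[X_1,\ldots,X_d]$ and its ideal $\X=(X_1,\ldots,X_d)$, so it suffices to find $\zeta$ there. Let $C=\overline F^{\otimes n}$. The surjection $C\to\X^{nq}$ becomes a quasi--isomorphism after inverting any $X_i$. Its kernel is thus a complex in nonnegative homological degrees with $\X$--torsion homology, and so has no local hypercohomology in positive degrees. Hence $\rho$ is a graded isomorphism onto ${\mathbb Z}[X]/\X^{nq}$.

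Choose a homogeneous cycle $\zeta$ of internal degree $0$ with $\rho(\zeta)=1$. The module $C_{d-1}$ is generated in degree $nq+d-1$, so the coefficients of $\zeta$ have degree $1-d-nq$. They are annihilated by $\X^{nq}$, because $H^d_\X({\mathbb Z}[X])$ vanishes in degrees $>-d$. \QED

\noindent{\bf Proof of Theorem~\ref{regular}.}
Weight $P$ as in (E1). For each $u\in I$, Proposition~\ref{lift} gives a map $\xi\colon F\to P$ that raises weights by $\tau_0+1-q$, with $v=\xi_0(1)\equiv u$ modulo $J$. Comparing weights, we find that
\begin{equation}\label{orders}
\xi_j(F_j)\subset\n^{\tau_j}P_j\qquad(1\leq j\leq d).
\end{equation}
The case $j=1$ yields $\n^qv\subset\n^{\tau_1}J\subset\n^qJ$. Part (a) follows as in Theorem~\ref{main}.

For (b), take $u_1,\ldots,u_n\in I$, with corresponding maps $\xi^1,\ldots,\xi^n$ and elements $v_1,\ldots,v_n$. It is enough to show that $v_1\cdots v_n\in J^{n-1}I$. Let
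\[
\theta=(\xi^1\otimes\cdots\otimes\xi^n)(\zeta)\in\overline P^{\otimes n}\otimes E .
\]
By naturality, $\rho(\theta)$ is the class of $v_1\cdots v_n$ in $S/J^n$. The components of $\theta$ lie in the modules $P_{j_1}\otimes\cdots\otimes P_{j_n}\otimes E$ with $j_i\geq1$ and $\sum j_i=d+n-1$. By (\ref{orders}) and Proposition~\ref{cycle}, such a component is annihilated by $\n^{nq-\sum\tau_{j_i}}$. The hypothesis therefore makes it vanish unless some $j_i=d$, in which case all the other indices equal $1$.

Thus $\theta=\theta_1+\cdots+\theta_n$, where $\theta_i$ has $P_d$ in position $i$. Each $\theta_i$ is annihilated by $\n^q$, since $nq-(n-1)\tau_1\leq q$. Each $\theta_i$ is also a cycle. For $d\geq3$ this is because their boundaries lie in different direct summands, and for $d=2$ it is because $o_2>q$.

Write $\theta_1=\sum\sigma_\lambda\otimes\varepsilon_\lambda$, where $\varepsilon_\lambda$ runs through a basis of $P_1^{\otimes(n-1)}$. The $\sigma_\lambda$ are cycles of $\overline P\otimes E$ annihilated by $\n^q$, so $\rho(\sigma_\lambda)\in I/J$. Tensoring with $\varepsilon_\lambda$ is a map of complexes $\overline P\to\overline P^{\otimes n}$ that covers multiplication by an element of $J^{n-1}$. Hence $\rho(\theta_1)\in J^{n-1}I/J^n$. The same holds for the other $\theta_i$, which completes the proof. \QED

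\begin{Remark}{\rm
The range in Theorem~\ref{regular}(a) is exact, by Remark~\ref{sharp} with $\gamma=0$ and all the $s_i$ equal. We do not know the exact range in (b). The direct analogue of Theorem~\ref{main}(c) would give $I^2=JI$ whenever $q\leq\tau_1$ and $2q\leq\tau_0+1$, and this is false. For $t\geq2$, take
\[
J=(x^ty^{t-1},\,y^tz^{t-1},\,z^tx^{t-1})\subset k[[x,y,z]] .
\]
Its Taylor resolution is minimal, with $(o_1,o_2,o_3)=(2t-1,t,1)$, and $I=J\colon\n=(J,v)$ with $v=(xyz)^{t-1}$. The quotient of $v^2$ by the first generator of $J$ is $x^{t-2}y^{t-1}z^{2t-2}$, which is not in $I$. By cyclic symmetry, $v^2\notin JI$.
}\end{Remark}

\end{document}
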